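\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\rhom}{\operatorname{RHom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\mmm}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{assu}{Assumption}

\begin{document}
\title{Realizing the fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}
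\subjclass[2020]{Primary 13A35, 13C14, 13D15, 13D22}
\keywords{Grothendieck space, Frobenius, test module, fundamental class, Cohen--Macaulay cone, Dutta multiplicity}

\begin{abstract}
Every complete Cohen--Macaulay local ring of prime characteristic has a maximal Cohen--Macaulay module whose class in the rational Grothendieck group is a positive multiple of the fundamental class. This proves Kurano's conjecture on test modules for such rings, and it expresses all their Dutta multiplicities through a single module. The fundamental class is in fact interior to the Cohen--Macaulay cone, which answers a question of Kurano and Ohta in prime characteristic. The proof rests on diagonalizing the Frobenius.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a complete local ring of dimension $d$ and prime characteristic $p$, and let $X$ be a bounded complex of finitely generated free modules with homology of finite length. The \emph{Dutta multiplicity}~\cite{dutta} of $X$ is the limit
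\[
\chi_\infty(X)=\lim_{e\to\infty}\frac{1}{p^{ed}}\chi(F_R^e(X)),
\]
where $\chi$ is the Euler characteristic and $F_R$ is the Frobenius functor. It can differ from $\chi(X)$ even when $R$ is Gorenstein; see Miller and Singh~\cite{millersingh}. Kurano~\cite{kuranoT} proposed to compute it by tensoring with a module. He calls a non-zero maximal Cohen--Macaulay module $T$ a \emph{test module} if its image under the Riemann--Roch map lies in the top-dimensional part of the rational Chow group, and he formulated the following \emph{test module conjecture}:
\[
\text{every complete local ring has a test module.}
\]
For a domain, this asks that a positive multiple of the \emph{fundamental class} $\mu$, the element of the rational Grothendieck group that corresponds to the cycle $[\spec R]$, be the class of a maximal Cohen--Macaulay module. Kurano showed that, in equal characteristic, the conjecture would follow if all complete local domains had maximal Cohen--Macaulay modules. His argument needs such a module over a finite extension of $R$, so it does not apply merely because $R$ itself is Cohen--Macaulay.

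Maximal Cohen--Macaulay modules are now known not to exist in general: OpenAI~\cite{openai} has given a counterexample of characteristic zero. It is therefore natural to consider the conjecture for Cohen--Macaulay rings, where such modules are plentiful and the only issue is to control their classes.

Chan and Kurano~\cite{chankurano} introduced the \emph{Cohen--Macaulay cone}, spanned by the maximal Cohen--Macaulay modules modulo numerical equivalence, and showed that $[R]$ is an interior point of it when $R$ is a Cohen--Macaulay domain. Kurano and Ohta~\cite{kuranoohta} asked whether the cone contains $\mu$. For $F$-finite Cohen--Macaulay domains with algebraically closed residue field, they obtained two positive results. If $R$ has finite $F$-representation type, it has a test module. If $R$ is $F$-rational, then $\mu$ is interior to the cone; this second result is a statement modulo numerical equivalence. To the best of our knowledge, both the conjecture and the question have remained open for Cohen--Macaulay rings of prime characteristic, and even for Gorenstein rings.

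We settle both for these rings, with no condition on the singularities or on the residue field, and without passing to numerical equivalence. Theorem~\ref{maintheo} states that, if $R$ is Cohen--Macaulay and $\alpha$ is any class of dimension less than $d$, then a positive multiple of $\mu+\epsilon\alpha$ is the class of a maximal Cohen--Macaulay module for all sufficiently small rational $\epsilon$. The case $\alpha=0$ gives a test module $T$, and Proposition~\ref{duttaformula} records the resulting formula
\[
\chi_\infty(X)=\frac{1}{r}\,\chi(X\otimes_R T),
\]
in which $T$ and the positive rational number $r$ are independent of $X$. In the $F$-finite case there is also an integral statement, Theorem~\ref{integraltheo}: all sufficiently high Frobenius push-forwards of \emph{any} module of positive rank have the class of a maximal Cohen--Macaulay module.

The method comes from Halvorsen~\cite{halvorsen}, who decomposes classes of complexes into eigenvectors for the Frobenius and identifies the Dutta multiplicity with the leading component. The diagonalizability of the Frobenius on Grothendieck groups is also found in Kurano~\cite{kuranoRR}. The leading component exhibits $\mu$ as a limit of Cohen--Macaulay classes, which leaves open the possibility that it lies on the boundary of the cone. We exclude this by using the other components. The Frobenius functor produces complexes whose component of dimension $i$ points in any required direction, and which fail to be Cohen--Macaulay modules only in dimension less than $i$. Under push-forward, that component grows faster than the cost of repairing the failure. The repair is a counted version of the approximations of Auslander and Buchweitz~\cite{auslanderbuchweitz}. Rings of characteristic zero or mixed characteristic are not covered; see Remark~\ref{limits}.

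\section{Notation}
We fix a regular local ring $Q$ of dimension $n$ and prime characteristic $p$, and a quotient $R=Q/I$ of dimension $d$ with maximal ideal $\mmm$ and residue field $k$. Modules are finitely generated $R$-modules unless something else is indicated. A module $M$ is \emph{maximal Cohen--Macaulay} if $\H^j_\mmm(M)=0$ for $j<d$; it is convenient to allow $M=0$. The Betti numbers of $M$ are written $\beta_m(M)=\dim_k\tor^R_m(k,M)$. Upper indices on complexes are cohomological, and lower indices are homological.

Extension of scalars along the Frobenius homomorphisms of $Q$ and $R$ is denoted by $F_Q$ and $F_R$. Restriction of scalars along either is denoted by $F_*$, and a ring is \emph{$F$-finite} if $F_*$ preserves finite generation. By Kunz~\cite{kunz}, the functor $F_Q$ is exact. If $Q$ is $F$-finite, we define the integer $a$ by $p^a=[k:k^p]$; then $F_*Q$ is a free $Q$-module of rank $p^{n+a}$.

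\section{Grothendieck spaces and test modules}
Let $G_0(R)$ be the Grothendieck group of finitely generated $R$-modules. A complex $D$ with bounded, finitely generated cohomology has the class $[D]=\sum_j(-1)^j[\H^j(D)]$. By d\'evissage~\cite{quillen}, $G_0(R)$ is also the Grothendieck group of finitely generated $Q$-modules supported in $V(I)$. Since $F_Q$ is exact and preserves supports, it acts on $G_0(R)$.

\begin{defi}
The \emph{Grothendieck space} of $R$ is $\GG(R)=G_0(R)\otimes\QQ$. The subspace spanned by the modules of dimension at most $i$ is denoted $\GG_{\leq i}$. For $0\leq i\leq d$, the eigenspace of $F_Q$ for the eigenvalue $p^{n-i}$ is denoted $\GG_{(i)}$.
\end{defi}

The first three parts of the next proposition are the form of the diagonalization in~\cite{halvorsen,kuranoRR} that is needed here.

\begin{prop}\label{basics}
The Grothendieck space has the following properties.
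\begin{enumerate}
\item\label{decomp} $\GG_{\leq i}=\GG_{(0)}\oplus\cdots\oplus\GG_{(i)}$ for $0\leq i\leq d$. In particular, every $\gamma\in\GG(R)$ is uniquely a sum $\gamma_{(0)}+\cdots+\gamma_{(d)}$ with $\gamma_{(i)}\in\GG_{(i)}$.
\item\label{span} $\GG_{(i)}$ is spanned by the elements $[R/\ppp]_{(i)}$ with $\dim R/\ppp=i$.
\item\label{push} Suppose that $Q$ is $F$-finite. If $\dim R/\ppp=i$, then $F_*(R/\ppp)$ has rank $p^{i+a}$ over $R/\ppp$. The map $F_*$ is multiplication by $p^{i+a}$ on $\GG_{(i)}$, and $\prod_{i=0}^d(F_*-p^{i+a})$ is zero on $G_0(R)$.
\item\label{syz} If $R$ is Cohen--Macaulay, every element of $G_0(R)$ has the form $[Z]-b[R]$ with $Z$ maximal Cohen--Macaulay and $b$ a non-negative integer.
\end{enumerate}
\end{prop}
\begin{proof}
A prime $\ppp$ with $\dim R/\ppp=i$ has a preimage of height $n-i$ in $Q$. Hence $F_Q(R/\ppp)$ has a filtration with $p^{n-i}$ factors $R/\ppp$ and with all other factors of dimension less than $i$. So $F_Q$ acts on $\GG_{\leq i}/\GG_{\leq i-1}$ as the scalar $p^{n-i}$. These scalars are distinct, and~\eqref{decomp} follows. The projection onto $\GG_{(i)}$ maps $\GG_{\leq i}$ onto $\GG_{(i)}$ and kills $\GG_{\leq i-1}$, which gives~\eqref{span}.

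For a $Q$-module $M$ we have $F_*F_Q(M)\cong M\otimes_QF_*Q\cong M^{p^{n+a}}$. Thus $F_*$ acts on $\GG_{(i)}$ as $p^{n+a}/p^{n-i}$. Taking $M=R/\ppp$ and comparing lengths at $\ppp$ gives the asserted rank. It follows that $(F_*-p^{i+a})[R/\ppp]$ is an integer combination of modules of dimension less than $i$, and this proves the last part of~\eqref{push}.

If $R$ is Cohen--Macaulay and $s\geq d$, an $s$th syzygy of a module $M$ is maximal Cohen--Macaulay, and its class differs from $(-1)^s[M]$ by an integer multiple of $[R]$. Using both parities of $s$, and adding free summands as needed, we obtain~\eqref{syz}.
\end{proof}

\begin{defi}
The \emph{fundamental class} of $R$ is $\mu=[R]_{(d)}$. An element $\gamma\in\GG(R)$ \emph{has rank} $r\in\QQ$ if $\gamma_{(d)}=r\mu$. A \emph{test module} is a non-zero maximal Cohen--Macaulay module whose class belongs to $\GG_{(d)}$.
\end{defi}

The component $[M]_{(d)}$ determines, and is determined by, the lengths of $M$ at the primes of dimension $d$. In particular $\mu\neq0$, and the class of a module that is free of rank $r$ at these primes has rank $r$. Over a domain, every class has a rank.

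\begin{rema}\label{riemannroch}
These definitions agree with those of~\cite{kuranoT,kuranoohta}. The Riemann--Roch isomorphism $\tau\colon\GG(R)\to A_*(R)_\QQ$ relative to $Q$ sends a module to the local Chern character of its $Q$-free resolution, evaluated on $[\spec Q]$. The Frobenius functor multiplies the local Chern character of degree $c$ by $p^c$; see Roberts~\cite{roberts}. Hence $\tau$ maps $\GG_{(i)}$ onto $A_i(R)_\QQ$ and $\mu$ to $[\spec R]$. The construction of test modules below does not use $\tau$.
\end{rema}

\section{Frobenius and depth}
\begin{assu}
In this section, $Q$ is $F$-finite and $R$ is Cohen--Macaulay. The canonical module $\ext^{n-d}_Q(R,Q)$ is denoted $\omega$.
\end{assu}

Since $R$ and $\omega$ have the same length at every minimal prime, $[\omega]$ has rank $1$. We begin with an estimate due to Seibert~\cite{seibert}, whose short proof is included.

\begin{prop}\label{betti}
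Let $H$ be a module of dimension at most $\delta$, and fix $m\geq0$. Then $\beta_m(F^e_*H)=O(p^{e(\delta+a)})$ as $e\to\infty$.
\end{prop}
\begin{proof}
We use induction on $\delta$; for $\delta<0$ the module is zero. The functor $F_*$ is exact, and $\beta_m$ of the middle term of a short exact sequence is at most the sum of its values on the outer terms. We may therefore take $H=R/\ppp$ of dimension $\delta$. Proposition~\ref{basics}\eqref{push} gives an exact sequence
\[
0\to H^{p^{\delta+a}}\to F_*H\to H'\to0
\]
with $\dim H'<\delta$. The numbers $s_e=\beta_m(F^e_*H)$ thus satisfy
\[
s_{e+1}\leq p^{\delta+a}s_e+O(p^{e(\delta-1+a)}).
\]
Dividing by $p^{(e+1)(\delta+a)}$ and summing over $e$ shows that $s_e/p^{e(\delta+a)}$ is bounded.
\end{proof}

\begin{defi}
Let $0\leq i<d$. A complex $D$ with bounded, finitely generated cohomology \emph{has level} $i$ if
\begin{enumerate}
\item $\H^j(D)=0$ for $j<0$;
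\item $\H^j_\mmm(D)=0$ for $j<d$; and
\item $\dim\H^j(D)<i$ for $j>0$.
\end{enumerate}
\end{defi}

Such a complex would be a maximal Cohen--Macaulay module but for its cohomology in positive degrees. The next proposition bounds the cost of removing this cohomology after push-forward.

\begin{prop}\label{repair}
If $D$ has level $i$, there are maximal Cohen--Macaulay modules $Y_e$ and integers $b_e$, for $e\geq0$, such that
\[
[Y_e]=F^e_*[D]-b_e[R]\quad\text{and}\quad b_e=O(p^{e(i-1+a)}).
\]
\end{prop}
\begin{proof}
Cohomology and local cohomology commute with $F^e_*$, so $F^e_*D$ has level $i$. Let $P$ be its minimal free resolution, indexed cohomologically. Let $P^{\geq1}$ be the subcomplex formed by the terms of positive degree; it is a bounded complex. Since $P$ has no cohomology in negative degrees, the quotient $P/P^{\geq1}$ is a resolution of the module
\[
Y_e=\coker(P^{-1}\to P^0).
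\]
The terms of $P^{\geq1}$ have depth $d$ and lie in positive degrees, so $\H^j_\mmm(P^{\geq1})=0$ for $j\leq d$. The exact sequence
\[
\H^j_\mmm(F^e_*D)\to\H^j_\mmm(Y_e)\to\H^{j+1}_\mmm(P^{\geq1})
\]
now shows that $Y_e$ is maximal Cohen--Macaulay. Its class is $F^e_*[D]-b_e[R]$, where $b_e=\sum_{j\geq1}(-1)^j\rank P^j$.

By minimality, $\rank P^j$ is the dimension of $\H^j(k\otimes^{\mathrm L}_RF^e_*D)$. Filtering $F^e_*D$ by its truncations gives
\[
\rank P^j\leq\sum_{l\geq j}\beta_{l-j}\big(F^e_*\H^l(D)\big).
\]
Only finitely many pairs $l\geq j\geq1$ contribute, and these pairs do not depend on $e$. For each of them $\dim\H^l(D)\leq i-1$, so Proposition~\ref{betti} gives the bound on $b_e$.
\end{proof}

Complexes of level $i$ are supplied by the Frobenius functor. What matters in the following statement is that $r$ remains fixed while $\lambda$ grows.

\begin{prop}\label{blocks}
Let $\ppp$ be a prime with $\dim R/\ppp=i<d$, and let $\sigma\in\{1,-1\}$. There is an integer $r$ such that, for arbitrarily large integers $\lambda$, some complex $D$ of level $i$ satisfies
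\[
[D]\equiv r[\omega]+\sigma\lambda[R/\ppp]\pmod{\GG_{\leq i-1}}.
\]
\end{prop}
\begin{proof}
The height of $\ppp$ is $c=d-i$. Call a prime \emph{low} if its height is at most $c$. A module that vanishes at all low primes has dimension less than $i$.

Choose $x_1,\dots,x_c\in\ppp$ forming a system of parameters of $R_\ppp$. Let $J$ be the contraction to $R$ of the ideal that they generate in $R_\ppp$, and set $M=R/J$. The ideal $J$ is $\ppp$-primary, so $\ppp$ is the only low prime in the support of $M$. Moreover $M_\ppp$ is resolved by the Koszul complex on $x_1,\dots,x_c$.

Choose $s\in\{c,c+1\}$ with $(-1)^{s+c}=\sigma$, and take an exact sequence
\[
0\to E\to L_{s-1}\to\cdots\to L_0\to M\to0
\]
with each $L_j$ finitely generated and free. Since $s\geq c$, the module $E$ is free at every low prime. Let $C$ be the complex obtained by deleting $M$. At a low prime other than $\ppp$, it is split exact. At $\ppp$, it is homotopy equivalent to the Koszul complex.

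Now let $t\geq0$. The complex $F^t_R(C)$ is exact at the low primes other than $\ppp$. At $\ppp$, it is homotopy equivalent to the Koszul complex on $x_1^{p^t},\dots,x_c^{p^t}$, whose only homology is in degree zero and has length $\lambda=p^{tc}\ell(M_\ppp)$. Taking classes, we find
\begin{equation}\label{pullback}
[F^t_R(E)]\equiv r[R]+(-1)^s\lambda[R/\ppp]\pmod{\GG_{\leq i-1}},
\end{equation}
where $r=(-1)^{s+1}\sum_{j<s}(-1)^j\rank L_j$ does not depend on $t$.

Set $D=\rhom_R(F^t_R(E),\omega)$. Its cohomology is bounded and vanishes in negative degrees. In positive degrees it vanishes at all low primes, because $F^t_R(E)$ is free there. The local cohomology of $\omega$ is an injective module placed in degree $d$, so the local cohomology of $D$ is concentrated in degree $d$. Thus $D$ has level $i$.

Finally, $\rhom_R(-,\omega)$ induces an endomorphism of $\GG(R)$ that preserves $\GG_{\leq i-1}$ and takes $[R]$ to $[\omega]$. It takes $[R/\ppp]$ to $(-1)^c[R/\ppp]$ modulo $\GG_{\leq i-1}$, since $\ext^j_R(R/\ppp,\omega)_\ppp$ has length $1$ for $j=c$ and is zero otherwise. Applying it to~\eqref{pullback} gives the required congruence, and $\lambda$ tends to infinity with $t$.
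\end{proof}

The space $\GG(R)$ can have infinite dimension. Before using convexity, we therefore select a finite-dimensional part of it that contains enough of these complexes.

\begin{prop}\label{subspace}
Let $S$ be a finite set of elements of $\GG(R)$, each of which has a rank. There is a finite-dimensional subspace
\[
W=W_0\oplus\cdots\oplus W_d,\quad\text{with}\quad W_i\subseteq\GG_{(i)}\quad\text{and}\quad W_d=\QQ\mu,
\]
that contains $S$ and $[R]$ and has the following property. For every $i<d$ and every non-zero $\QQ$-linear map $\phi\colon W_i\to\RR$, there is a complex $D$ of level $i$ such that $[D]\in W$ and $\phi([D]_{(i)})<0$.
\end{prop}
\begin{proof}
Add $[R]$ and $[\omega]$ to $S$, and set $W_d=\QQ\mu$. We construct $W_i$ for $i=d-1,\dots,0$ in turn, enlarging $S$ by finitely many elements at each step. Before step $i$, the components of dimension $j>i$ of all elements of $S$ will lie in $W_j$.

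By Proposition~\ref{basics}\eqref{span}, there are primes $\ppp_1,\dots,\ppp_m$ of dimension $i$ such that the elements $v_l=[R/\ppp_l]_{(i)}$ are linearly independent and their span $W_i$ contains $\gamma_{(i)}$ for all $\gamma\in S$. Write $[\omega]_{(i)}=\sum_lw_lv_l$ and set $w=\sum_l|w_l|$. For each $l$ and each sign $\sigma$, Proposition~\ref{blocks} gives a complex $D_{l,\sigma}$ of level $i$ with
\[
[D_{l,\sigma}]\equiv r_{l,\sigma}[\omega]+\sigma\lambda_{l,\sigma}[R/\ppp_l]\pmod{\GG_{\leq i-1}}
\quad\text{and}\quad\lambda_{l,\sigma}>|r_{l,\sigma}|w.
\]
For $j>i$, the component of dimension $j$ of this class is $r_{l,\sigma}[\omega]_{(j)}\in W_j$. Its component of dimension $i$ lies in $W_i$. Add these $2m$ classes to $S$ and proceed to the next step. When the construction ends, $W$ contains all of $S$.

Given a non-zero $\phi\colon W_i\to\RR$, choose $l$ such that $|\phi(v_l)|$ is maximal, and choose $\sigma$ such that $\sigma\phi(v_l)<0$. Then
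\[
\phi([D_{l,\sigma}]_{(i)})\leq(|r_{l,\sigma}|w-\lambda_{l,\sigma})\,|\phi(v_l)|<0.\qedhere
\]
\end{proof}

\begin{theo}\label{conetheo}
Let $W$ be as in Proposition~\ref{subspace}. There are maximal Cohen--Macaulay modules $N_1,\dots,N_s$ with classes in $W$ such that $\mu$ is an interior point of the cone
\[
\RR_{\geq0}[N_1]+\cdots+\RR_{\geq0}[N_s]\subseteq W\otimes_\QQ\RR.
\]
\end{theo}
\begin{proof}
Let $K\subseteq W\otimes_\QQ\RR$ be the convex cone generated by all classes of maximal Cohen--Macaulay modules that lie in $W$. It suffices to show that $\mu$ is interior to $K$. Indeed, $K$ then contains a simplex with $\mu$ in its interior, and each vertex involves only finitely many modules.

Suppose that $\mu$ is not interior to $K$. By the supporting hyperplane theorem, there is a non-zero linear form $\phi$ on $W\otimes_\QQ\RR$ with
\[
\phi\geq0\text{ on }K\quad\text{and}\quad\phi(\mu)\leq0.
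\]
Let $i$ be the largest index for which $\phi$ is non-zero on $W_i$. By Proposition~\ref{basics}\eqref{push}, the space $W$ is stable under $F_*$, and every $\gamma\in W$ satisfies
\begin{equation}\label{growth}
\phi(F^e_*\gamma)=p^{e(i+a)}\phi(\gamma_{(i)})+O(p^{e(i-1+a)}).
\end{equation}

If $i=d$, then $\phi(\mu)<0$, and~\eqref{growth} gives $\phi([F^e_*R])<0$ for large $e$. This is impossible, since $F^e_*R$ is maximal Cohen--Macaulay and its class lies in $W$.

If $i<d$, Proposition~\ref{subspace} gives a complex $D$ of level $i$ with $[D]\in W$ and $\phi([D]_{(i)})<0$. Let $Y_e$ and $b_e$ be as in Proposition~\ref{repair}. The class $[Y_e]=F^e_*[D]-b_e[R]$ lies in $W$, and hence in $K$. But~\eqref{growth} and the bound on $b_e$ give
\[
\phi([Y_e])=p^{e(i+a)}\phi([D]_{(i)})+O(p^{e(i-1+a)}),
\]
which is negative for large $e$. This is again a contradiction.
\end{proof}

Denominators and torsion can be removed by pushing forward.

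\begin{theo}\label{integraltheo}
Let $\gamma\in G_0(R)$ be an element whose image in $\GG(R)$ has positive rank. For all sufficiently large $e$, there is a maximal Cohen--Macaulay module whose class in $G_0(R)$ is $F^e_*\gamma$.
\end{theo}
\begin{proof}
Choose $W$ as in Proposition~\ref{subspace} containing the image of $\gamma$, and let $N_1,\dots,N_s$ be as in Theorem~\ref{conetheo}. By Proposition~\ref{basics}\eqref{syz}, each of $\gamma,F_*\gamma,\dots,F^d_*\gamma$ has the form $[Z]-b[R]$ with $Z$ maximal Cohen--Macaulay. The classes of these modules $Z$ lie in $W$, so we may add them, together with $R$, to the list $N_1,\dots,N_s$. By the polynomial identity in Proposition~\ref{basics}\eqref{push}, the subgroup $\Gamma\subseteq G_0(R)$ generated by the $[N_j]$ then contains $F^e_*\gamma$ for every $e$.

The map $\Gamma\to W\otimes_\QQ\RR$ has finite kernel and discrete image. Hence the set $\Delta$ of elements of $\Gamma$ that map into the compact set $\sum_j[0,1]\cdot[N_j]$ is finite. Choose an integer $B$ such that each element of $\Delta$ can be written $\sum_jn_j[N_j]$ with integers $|n_j|\leq B$, and set $\eta=B\sum_j[N_j]$.

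If $r>0$ is the rank of $\gamma$, the image of $p^{-e(d+a)}(F^e_*\gamma-\eta)$ converges to $r\mu$, an interior point of the cone. So for large $e$ the image of $F^e_*\gamma-\eta$ equals $\sum_jt_j[N_j]$ with real numbers $t_j\geq0$. The element $F^e_*\gamma-\eta-\sum_j\lfloor t_j\rfloor[N_j]$ belongs to $\Delta$, and therefore
\[
F^e_*\gamma=\sum_j\big(\lfloor t_j\rfloor+B+n_j\big)[N_j]\quad\text{in }G_0(R)
\]
for some integers $|n_j|\leq B$. The coefficients are non-negative, so this is the class of a direct sum of the $N_j$.
\end{proof}

\section{Arbitrary residue fields}
\begin{assu}
In this section and the next, $R$ is Cohen--Macaulay, and one of the following holds.
\begin{enumerate}
\item[(a)] $Q$ is $F$-finite.
\item[(b)] $R$ is complete, and $Q=k[[x,y]]$, where $k$ is a coefficient field and the variables $x=x_1,\dots,x_d$ map to a system of parameters of $R$.
\end{enumerate}
\end{assu}

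Every complete local ring of characteristic $p$ has a presentation as in~(b). In that case $R$ is finite and free over $A=k[[x]]$, and a module is maximal Cohen--Macaulay exactly when it is free over $A$. Put
\[
A'=\bigcup_ek^{1/p^e}[[x]],\qquad Q'=\bigcup_ek^{1/p^e}[[x,y]],\qquad R'=Q'/IQ'\cong R\otimes_AA'.
\]
This is the $\Gamma$-construction of Hochster and Huneke~\cite[Section~6]{hochsterhuneke}, with $\Gamma$ a full $p$-basis of $k$. The rings $A'$ and $Q'$ are $F$-finite, regular and local. They are faithfully flat over $A$ and $Q$, and their maximal ideals are generated by the variables. In particular, $R'$ is Cohen--Macaulay of dimension $d$, and it falls under case~(a).

We write $\gamma\mapsto\gamma'$ for the map on Grothendieck groups given by base change from $R$ to $R'$. It commutes with the Frobenius functors of $Q$ and $Q'$. Hence it preserves the decomposition into eigenspaces, and it takes $\mu$ to the fundamental class of $R'$.

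\begin{prop}\label{descent}
Assume~\textup{(b)}, and let $\gamma\in G_0(R)$. If $\gamma'$ is the class of a maximal Cohen--Macaulay $R'$-module, then some positive integer multiple of $\gamma$ is the class of a maximal Cohen--Macaulay $R$-module.
\end{prop}
\begin{proof}
We first show that $A^{1/q}$, for $q=p^e$, is a filtered colimit of non-zero, finite, free $A$-algebras. By Popescu's theorem~\cite{popescu}, a regular ring containing $\FF_p$ is a filtered colimit of smooth $\FF_p$-algebras. Write $A$ as such a colimit of algebras $A_\nu$. The Frobenius of $A_\nu$ is finite and faithfully flat, so $A\otimes_{A_\nu}F^e_*A_\nu$ is a non-zero, finite, free $A$-algebra. The colimit of these algebras is $F^e_*A\cong A^{1/q}$.

Write $\gamma=[Z]-b[R]$ as in Proposition~\ref{basics}\eqref{syz}, and let $\gamma'=[T']$ with $T'$ maximal Cohen--Macaulay. Then
\begin{equation}\label{relation}
[T']+[R^b\otimes_AA']=[Z\otimes_AA']\quad\text{in }G_0(R').
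\end{equation}
By the resolution theorem~\cite{quillen}, $G_0(R')$ is also the Grothendieck group of the exact category of maximal Cohen--Macaulay $R'$-modules. So~\eqref{relation} is a formal consequence of finitely many short exact sequences of such modules, where isomorphisms are counted among the sequences.

These modules are free over $A'$, and the sequences split over $A'$. Choose bases, using $A$-bases of $Z$ and $R^b$ for the two modules obtained by base change. The actions of $R$, the maps in the sequences and their splittings are then given by finitely many matrices over $A'$. The conditions that they define modules and $A'$-split exact sequences of modules form a finite system of polynomial equations with coefficients in $A$. In this system the matrices describing $Z$ and $R^b$ are regarded as coefficients.

The finitely many matrix entries lie in $k^{1/q}[[x]]\subseteq A^{1/q}$ for some $q$. By the first paragraph, the system has a solution in a non-zero, finite, free $A$-algebra $B$. This solution defines $R\otimes_AB$-modules that are finite and free over $B$, and exact sequences among them of the same pattern as before. Let $T$ be the module in the position of $T'$. It is finite and free over $A$, and hence maximal Cohen--Macaulay over $R$. Restricting the sequences to $R$ gives
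\[
[T]+[R^b\otimes_AB]=[Z\otimes_AB]\quad\text{in }G_0(R),
\]
that is, $[T]=(\rank_AB)\,\gamma$.
\end{proof}

\begin{theo}\label{maintheo}
Let $\alpha\in\GG_{\leq d-1}$. For every rational number $\epsilon$ of sufficiently small absolute value, some positive integer multiple of $\mu+\epsilon\alpha$ is the class in $\GG(R)$ of a maximal Cohen--Macaulay module. In particular, $R$ has a test module whose class is a positive multiple of $\mu$.
\end{theo}
\begin{proof}
In case~(a), apply Proposition~\ref{subspace} with $S=\{\alpha\}$. For small $\epsilon$, the element $\mu+\epsilon\alpha$ lies in the cone of Theorem~\ref{conetheo}. By Carath\'eodory's theorem, it is a non-negative combination of linearly independent classes among the $[N_j]$, and the coefficients are then rational. Clearing denominators and forming a direct sum gives the required module.

In case~(b), apply case~(a) to $R'$ and $\alpha'$. For small $\epsilon$, this gives a maximal Cohen--Macaulay $R'$-module $T'$ and an integer $m>0$ with $[T']=m(\mu+\epsilon\alpha)'$ in $\GG(R')$. Replacing $T'$ by a direct sum of copies of itself, we may assume that $m(\mu+\epsilon\alpha)$ is the image of an element $\gamma\in G_0(R)$. The difference $[T']-\gamma'$ is torsion in $G_0(R')$, so after a second such replacement it is zero. Proposition~\ref{descent} now applies.

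For the last statement take $\alpha=0$. The resulting module is non-zero because $\mu\neq0$.
\end{proof}

\begin{rema}\label{numerical}
Suppose that $R$ is a domain for which the quotient of $\GG(R)$ by numerical equivalence has finite dimension, as it does in the setting of~\cite{kuranoohta} by Kurano~\cite{kuranoN}. This quotient is spanned by the images of $\mu$ and of finitely many $\alpha_j\in\GG_{\leq d-1}$. By Theorem~\ref{maintheo}, the Cohen--Macaulay cone contains the images of $\mu$ and of all $\mu\pm\epsilon\alpha_j$ for some $\epsilon>0$. Hence the image of $\mu$ is an interior point. This answers the question of Kurano and Ohta for Cohen--Macaulay rings of prime characteristic, and it removes the hypothesis of $F$-rationality from their theorem.
\end{rema}

\section{Dutta multiplicity}
Let $X$ be a bounded complex of finitely generated free modules with homology of finite length. The rule $[N]\mapsto\chi(X\otimes_RN)$ defines a linear form $\chi(X,-)$ on $\GG(R)$. If $X$ resolves a module $M$, we write $\chi(M,-)$ and $\chi_\infty(M)$ for $\chi(X,-)$ and $\chi_\infty(X)$. The first formula below is Kurano's reason for introducing test modules. The estimate that follows it uses the full strength of Theorem~\ref{maintheo}.

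\begin{prop}\label{duttaformula}
There are a maximal Cohen--Macaulay module $T$ and constants $r,C>0$, depending only on $R$, with the following properties.
\begin{enumerate}
\item\label{dutta1} $\chi_\infty(X)=\chi(X\otimes_RT)/r$ for every complex $X$ as above.
\item\label{dutta2} If $M$ has finite length and finite projective dimension, then $\chi_\infty(M)=\ell(M\otimes_RT)/r$, and for all $e\geq0$,
\[
\big|\ell(F^e_R(M))-p^{ed}\chi_\infty(M)\big|\leq Cp^{e(d-1)}\chi_\infty(M).
\]
\end{enumerate}
\end{prop}
\begin{proof}
In case~(a), we have $F^e_*F^e_R(X)\cong X\otimes_RF^e_*R$, and $F^e_*$ multiplies lengths by $p^{ea}$. Proposition~\ref{basics}\eqref{push} therefore gives
\begin{equation}\label{expansion}
\chi(F^e_R(X))=\sum_{i=0}^dp^{ei}\chi(X,[R]_{(i)}).
\end{equation}
The same formula holds in case~(b), since base change to $R'$ preserves lengths and components. Thus $\chi_\infty(X)=\chi(X,\mu)$, and~\eqref{dutta1} holds for any test module with $[T]=r\mu$.

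Let $M$ be as in~\eqref{dutta2}. Its minimal free resolution $X$ has length at most $d$. By the acyclicity lemma~\cite{peskineszpiro}, the complexes $F^e_R(X)$ and $X\otimes_RN$, for $N$ maximal Cohen--Macaulay, have homology only in degree zero. Hence the left side of~\eqref{expansion} is $\ell(F^e_R(M))$, and $\chi(M,[N])=\ell(M\otimes_RN)\geq0$. By Theorem~\ref{maintheo}, there is an $\epsilon>0$ such that each $\mu\pm\epsilon[R]_{(i)}$ with $i<d$ has a positive multiple of the form $[N]$. It follows that $|\chi(M,[R]_{(i)})|\leq\chi_\infty(M)/\epsilon$ for $i<d$, and~\eqref{expansion} gives the estimate with $C=(d+1)/\epsilon$.
\end{proof}

\begin{rema}
A \emph{Roberts ring}, in the sense of Kurano~\cite{kuranoR}, is a ring whose own class is concentrated in top dimension under the Riemann--Roch map. Apply Theorem~\ref{maintheo} with $\alpha=\mu-[R]$ and $\epsilon=1/m$ for a large integer $m$. This gives an integer $b\geq1$ and a maximal Cohen--Macaulay module $N$ with $[N]=b(m+1)\mu-b[R]$. The trivial extension $R\ltimes(N\oplus R^{b-1})$ is a Cohen--Macaulay local ring with the same reduced spectrum as $R$, and its class as an $R$-module is $b(m+1)\mu$. Since the Riemann--Roch map commutes with finite push-forward, this extension is a Roberts ring. So $R$ is a retract of a module-finite Cohen--Macaulay Roberts ring.
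\end{rema}

\begin{rema}\label{limits}
Both hypotheses on $R$ are used in an essential way. The Cohen--Macaulay property allows the repair in Proposition~\ref{repair} to be made with free modules, and the push-forward $F_*$ makes the cost of that repair negligible. We do not know whether every complete Cohen--Macaulay local ring of characteristic zero or of mixed characteristic has a test module. Nor do we know whether, in prime characteristic, the existence of one non-zero maximal Cohen--Macaulay module is enough.
\end{rema}

\end{document}
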